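\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\providecommand{\keywords}[1]{\par\addvspace\baselineskip
\noindent\textbf{Keywords:}\enspace\ignorespaces#1}
\newcommand{\Inh}{\mathrm{Inh}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pr}[1]{\mathsf{#1}}

\newtheorem{tw}{Theorem}
\newtheorem{lem}[tw]{Lemma}
\newtheorem{df}[tw]{Definition}
\newtheorem{fact}[tw]{Fact}

\begin{document}
\mainmatter

\title{The Inhabitation Problem for Intersection Types with Restricted
Levels or Number of Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Inhabitation with Restricted Levels or Number of Intersections}
\institute{}
\maketitle

\begin{abstract}
The level of an occurrence of $\cap$ in a type is the number of arrows which
have it in their left argument, so rank two means that only levels $0$ and $1$
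are used. We determine for every set of levels whether inhabitation is
decidable. For every finite set we show which of four cases holds: the problem
is complete for PSPACE, for co-NEXPTIME or for EXPSPACE, or it is undecidable.
We also prove that inhabitation is decidable for types with two occurrences of
$\cap$, and undecidable for types with three.
\end{abstract}
\keywords{lambda calculus, intersection types, type inhabitation problem,
rank, positive quantification}

\subsection*{Introduction}

A type is inhabited if it can be assigned to a closed lambda term. Deciding
this property is PSPACE-complete for simple types~\cite{Sta}, and Urzyczyn
proved that for intersection types it is impossible~\cite{U99}.

The border between these two situations has been studied in terms of Leivant's
rank~\cite{Lei}. Ku\'smierek~\cite{Kus} showed that the problem for rank two
is decidable and EXPTIME-hard. Urzyczyn~\cite{U09} then proved that it is
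EXPSPACE-complete, and that rank three is undecidable. Dudenhefner and
Rehof~\cite{DR} obtained undecidability with both rank and order equal to
three.

Other decidable cases come from dropping an inference rule. Kurata and
Takahashi~\cite{KT} treated the system without introduction of $\cap$, and
Urzyczyn~\cite{U10} the system without its elimination. Normal inhabitants do
not need the first rule when all intersections are at odd levels, nor the
second when all are at even levels. So there are decidable classes of
unbounded rank, which the classification by rank does not see.

Rank records only the highest level at which $\cap$ occurs. We allow an
arbitrary set $S$ of levels and obtain the following picture, in which ranks
two and three are the cases $S=\{0,1\}$ and $S=\{0,1,2\}$.

\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
The set $S$ & Inhabitation\\
\hline
only odd levels, or only level $0$ & PSPACE-complete\\
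level $0$ and a nonempty set of odd levels & EXPSPACE-complete\\
finitely many even levels, one of them nonzero & co-NEXPTIME-complete\\
all even levels & co-2-NEXPTIME-complete\\
contains an odd and a nonzero even level & undecidable\\
\hline
\end{tabular}
\end{center}

\noindent
The first two lines are close to the results quoted above. Our main work
concerns the complexity at even levels and the last line. The undecidability
proof needs only three occurrences of $\cap$ in the whole type, whereas
in~\cite{DR} their number grows with the simulated machine. We prove that
three is optimal.

The idea is to make exact the familiar analogy between $\cap$ and a universal
quantifier. An intersection at an even level creates a new set of simultaneous
typing problems, which acts as an eigenvariable. An intersection at an odd
level can be instantiated with any such set. With even levels alone we arrive
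at the logic of positive quantification. Its decidability is due to
Mints~\cite{Min} (see also~\cite{DJ}), and a co-2-NEXPTIME lower bound to
Schubert, Urzyczyn and Walukiewicz-Chrz\k{a}szcz~\cite{SUW}. We follow
\cite{DJ,SUW} in arranging assumptions into trees, and our reductions use the
style of programming proof search found in \cite{SUW,SUZ}.

We do not determine the exact complexity for two intersections, nor for every
infinite set of even levels.

\section{Basics}

\subsection{Intersection Types}

Types are built from \emph{atoms} (type variables) by $\to$ and $\cap$. They
are compared modulo associativity, commutativity and idempotence of $\cap$.
We use the system of \cite{Kus,U09}, which has no subtyping and no universal
type. It consists of the axiom $\Gamma,x:\sigma\vdash x:\sigma$ and the rules
\[
\frac{\Gamma,x:\sigma\vdash M:\tau}{\Gamma\vdash\lambda x.M:\sigma\to\tau}
\qquad
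\frac{\Gamma\vdash M:\sigma\to\tau\quad\Gamma\vdash N:\sigma}
     {\Gamma\vdash MN:\tau}
\]
\[
\frac{\Gamma\vdash M:\sigma\quad\Gamma\vdash M:\tau}
     {\Gamma\vdash M:\sigma\cap\tau}
\qquad
\frac{\Gamma\vdash M:\sigma_1\cap\sigma_2}{\Gamma\vdash M:\sigma_i}.
\]
By normalization and subject reduction, it suffices to look for inhabitants in
$\beta$-normal form. An input type is given as a syntax tree, and occurrences
refer to this tree. Atoms and arrows are called \emph{prime}. Every type is an
intersection of one or more prime types, its \emph{components}.

\subsection{Classification by Levels}

\begin{df}\rm
The \emph{address} of an occurrence in a type is the word over
$\{\pr l,\pr r\}$ which records the left and right turns at arrows on the path
leading to it. Turns at $\cap$ are not recorded. The \emph{level} of the
occurrence is the number of letters $\pr l$ in its address. The \emph{levels
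of a type} are the levels of its occurrences of $\cap$. For
$S\subseteq\mathbb N$, we write $\Inh(S)$ for the inhabitation problem
restricted to types whose levels belong to $S$.
\end{df}

A type has rank at most $k$ exactly when all its levels are smaller than $k$.
We shall prove two theorems.

\begin{tw}\label{t:levels}
Let $S\subseteq\mathbb N$.
\begin{enumerate}
\item If all members of $S$ are odd, or $S=\{0\}$, then $\Inh(S)$ is
PSPACE-complete.
\item If $S$ is the union of $\{0\}$ and a nonempty set of odd numbers, then
$\Inh(S)$ is EXPSPACE-complete.
\item If $S$ is a finite set of even numbers with a nonzero member, then
$\Inh(S)$ is co-NEXPTIME-complete.
\item If $S$ is an infinite set of even numbers, then $\Inh(S)$ is in
co-2-NEXPTIME. It is complete for this class when $S$ contains all even
numbers.
\item If $S$ contains an odd number and a nonzero even number, then $\Inh(S)$
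is undecidable.
\end{enumerate}
\end{tw}

\begin{tw}\label{t:number}
Inhabitation for types with at most $m$ occurrences of $\cap$ is
co-NEXPTIME-complete for $m=1$, decidable for $m=2$, and undecidable for
$m\geq3$.
\end{tw}

\section{The Search for Inhabitants}

\subsection{The Algorithm}

We recall the procedure of \cite{Kus,U09}. Fix a finite nonempty set $\Omega$
of \emph{rows}. A \emph{column} assigns a type to every row, and $c\to d$ is
formed entrywise. We write $c\rhd d$, and call this a \emph{selection}, if
$d(\rho)$ is a component of $c(\rho)$ for every row $\rho$. When rows are
replaced by several copies, we identify old columns and old sets of rows with
their preimages.

A \emph{task} consists of variables $x_i$ with columns $c_i$, and a
\emph{goal} column $c$. A term $M$ solves it if
$\{x_i:c_i(\rho)\}_i\vdash M:c(\rho)$ for all $\rho$. The initial task for a
type $\tau$ has one row, no variables and the goal $\tau$. There are three
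kinds of steps.

\begin{description}
\item[Split.] If some entry of the goal is not prime, replace each row by one
copy for every component of its goal entry. That component is the goal in the
copy.
\item[Abs.] If the goal is $c\to d$, add a variable with column $c$ and take
$d$ as the goal.
\item[App.] If all entries of the goal $c$ are prime, choose a variable with
column $d_0$, a number $k\geq0$ and a \emph{chain}
\[
d_0\rhd(c_1\to d_1),\quad\ldots,\quad d_{k-1}\rhd(c_k\to d_k),\quad
d_k\rhd c.
\]
Continue with the $k$ tasks whose goals are $c_1,\ldots,c_k$.
\end{description}

A \emph{run} is a finite tree of such steps whose leaves are App steps with
$k=0$. It is \emph{long} if App is used only when some entry of the goal is an
atom.

In a run for $\tau$, the entries of each column may be regarded as occurrences
in $\tau$ with a common address. The level is even for goals, and odd for the
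columns of variables and the $d_j$. The last selection of a chain has to agree
with the goal only as a column of types.

\subsection{Soundness and Completeness}

\begin{lem}
A task has a solution iff it has a run, and iff it has a long run.
\end{lem}
\paragraph{Proof.}
A run describes a solution. Conversely, inversion of the typing rules turns a
normal solution into a run.

Long runs are preserved by copying rows and adding variables. To make a run
long, from the leaves towards the root, it therefore suffices to prove the
following. Suppose that we have the first $k$ selections of a chain, that the
goals $c_1,\ldots,c_k$ have long runs, and that in each row all components of
a column $c$ are components of $d_k$. Then the goal $c$ has a long run.

Use induction on the largest size of an entry of $c$. Apply Split if
necessary. If some entry is now an atom, use App. Otherwise the goal is
$c'\to d'$, and Abs adds a variable with column $c'$. The induction hypothesis
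for this variable and $k=0$ gives a long run for $c'$. Extend the chain by
$d_k\rhd(c'\to d')$ and apply the hypothesis again, to $d'$.\qed

\medskip
Let $\up\sigma=(\sigma\to o)\to o$, where $o$ is a fresh atom. For a column we
use the same $o$ in all rows. This operation raises all levels by two.

\begin{fact}\label{f:lift}
Replacing the goal $c$ by $\up c$ does not affect the solvability of a task.
\end{fact}
\paragraph{Proof.}
A long run for $\up c$ must introduce a variable with column $c\to o$ and
apply it, reaching the goal $c$. No later goal contains $o$, so this variable
cannot be used again.\qed

\subsection{Odd Levels}

The counting argument known for rank two applies here without change.

\begin{lem}\label{l:odd}
If all members of $S$ are odd, then $\Inh(S)$ is in PSPACE and
$\Inh(S\cup\{0\})$ is in EXPSPACE.
\end{lem}
\paragraph{Proof.}
Let the input have size $n$. Goals are at even levels, so only intersections
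of level $0$ are split, all before the first App. Hence there are $w\leq n$
rows, and $w=1$ if level $0$ is not used. There are at most $n^w$ columns, and
one variable for each column is enough. The set of columns of variables only
grows along a branch. So a branch without repeated tasks has length
$n^{O(w)}$. Alternating time $n^{O(w)}$ is contained in space
$n^{O(w)}$.\qed

\section{The Upper Bound for Even Levels}

\subsection{Positive Formulas}

\emph{Positive} formulas $A$ and \emph{negative} formulas $B$ are given by
\[
A::=p\mid B\to A\mid\forall p\,A,\qquad B::=p\mid A\to B,
\]
where $p$ is a propositional atom. The formula $A_1\to\cdots\to A_l\to a$ has
\emph{arguments} $A_j$ and \emph{target} $a$. We consider sequents
$\Gamma\vdash A$, where $\Gamma$ is a finite set of negative formulas, and use
three rules:
\begin{itemize}
\item to prove $\forall p\,A$, prove $A$ with a fresh atom in place of $p$;
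\item to prove $B\to A$, add $B$ to $\Gamma$ and prove $A$;
\item to prove an atom, choose a member of $\Gamma$ with this target and prove
all its arguments.
\end{itemize}
These are the rules for long normal proofs in intuitionistic logic
(see~\cite{DJ}). In particular, cuts on quantifier-free formulas are
admissible. Weakening and substitution of atoms for atoms do not increase the
height of a proof. We write $\Gamma\to A$ for the iterated implication.
Addresses and levels in formulas are defined as in types.

\begin{lem}\label{l:transl}
From a type $\tau$ with only even levels one can compute in polynomial time a
closed positive formula $\varphi_\tau$ which is provable iff $\tau$ is
inhabited. It has linear size, and its quantifiers stand at level $0$ or at
levels of $\tau$.
\end{lem}
\paragraph{Proof.}
Let $O_u$ be the set of prime occurrences in $\tau$ with address $u$. The
\emph{skeleton} is the least set of addresses which contains the empty word,
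and which contains $u\pr l$ and $u\pr r$ whenever it contains $u$ and all
members of $O_u$ are arrows. If $v$ is in the skeleton and $u$ is a prefix of
$v$, then taking the enclosing occurrence is a surjective \emph{projection}
$O_v\to O_u$.

For a leaf $v$ of the skeleton, let $t_v$ map each member of $O_v$ to the type
standing there. Let $h(v)$ be the shortest prefix of $v$ such that $t_v$
factors through $O_{h(v)}$. Label $v$ with an atom $p_v$ which names the pair
consisting of $h(v)$ and the induced function on $O_{h(v)}$. Read the skeleton
as an implicational formula and bind each $p_v$ at the address $h(v)$. This is
$\varphi_\tau$. If a nonempty address carries no intersection, the projection
to its parent is bijective, so this address is not $h(v)$ for any $v$. This
proves the claim about levels.

Let $u$ be a common prefix of leaves $v$ and $v'$. Surjectivity of projections
gives:
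\begin{quote}
$(*)$\quad $t_v$ and $t_{v'}$ factor through the same function on $O_u$ iff
$p_v=p_{v'}$ and $h(v)$ is a prefix of $u$.
\end{quote}

A \emph{history} is a finite tree whose nodes carry addresses from the
skeleton. The root carries the empty word, and a child extends the address of
its parent by one letter. Different children may carry the same address. The
rows of a history are all functions $\rho$ which assign to each node with
address $u$ a member of $O_u$, consistently with projections. Any consistent
assignment on a subtree containing the root extends to a row.

A node $i$ determines both the column $\rho\mapsto\rho(i)$ and a formula. The
formula is the part of $\varphi_\tau$ at the address of $i$, without the
quantifiers standing there. In it, each free atom $p$ is renamed $(p,j)$,
where $j$ is the node on the path to $i$ at whose address $p$ is bound. Thus a
history with some variable nodes and a goal node describes both a task and a
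sequent. The one-node history describes the initial task after Split, and the
initial sequent after removal of the outer quantifiers. We check that long
runs and proofs make the same moves.

If the address of the goal node $g$ is not a leaf, both must decompose an
arrow. Add two children of $g$, one for the new variable and one for the new
goal. The additional rows are exactly those produced by Split, and the atoms
bound at the new goal node are fresh.

Suppose that the address $v$ of $g$ is a leaf, and take a variable node $x_0$
with address $u$. There are no intersections at odd levels, so all selections
are trivial. A chain of length $k$ needs arrows in all rows in its first $k$
steps, and an atom in some row at the end. Hence $k$ must be the number for
which $v'=u\pr r^k$ is a leaf. Add a path $x_1,\ldots,x_k$ below $x_0$ with
addresses $u\pr r,\ldots,u\pr r^k$. Rows extend to it uniquely.

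Let $u'$ be the address of the lowest common ancestor of $g$ and $x_k$. The
pairs $(\rho(g),\rho(x_k))$ are all the pairs in $O_v\times O_{v'}$ with equal
projections to $O_{u'}$. By $(*)$, the two columns are equal as columns of
types iff the two nodes determine the same atom. So App is possible exactly
when the corresponding assumption can be used. In both cases the $j$-th
premise is described by a new child of $x_{j-1}$ with address
$u\pr r^{j-1}\pr l$.\qed

\subsection{Small Refutations}

Fix a closed positive formula $\varphi$ of size $n$, with bound atoms named
apart. Replace subformulas $B\to\forall p\,A$ by $\forall p(B\to A)$ as long
as possible. Now $\varphi$ has the form
$\forall\bar p\,(B_1\to\cdots\to B_m\to b)$, where the arguments of the
\emph{assumptions} $B_i$ again have this form, possibly with $\bar p$ empty.

A \emph{scope} is $\varphi$ itself or an occurrence of an argument with
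nonempty $\bar p$. Assumptions and scopes \emph{belong} to the nearest scope
which strictly encloses them. The \emph{height} of a scope is the greatest
number of scopes nested in one another strictly inside it.

\begin{df}\rm
Let $Q$ be a scope. A \emph{$Q$-tree} is a finite tree in which each node
carries a scope and a set of assumptions belonging to that scope. The root
carries $Q$, and the scope of a child belongs to the scope of its parent.

The \emph{local} atoms of the tree are the pairs $(p,j)$ such that the scope
of the node $j$ binds $p$. The \emph{outer} atoms are the free atoms of $Q$.
At a node $i$, an atom $p$ is read as $(p,j)$ if it is bound at a node $j$ on
the path from the root to $i$, and as an outer atom otherwise.

A \emph{$Q$-position} is a pair $(T,a)$, where $T$ is a $Q$-tree and $a$ is a
local or outer atom. In the second case it is called an \emph{exit}.
\end{df}

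A \emph{homomorphism} $e:T\to T'$ preserves the root, the parent relation and
scopes, and every assumption at $i$ is also present at $e(i)$. It acts on
local atoms and fixes outer ones. We write $(T,a)\leq(T',e(a))$.

For $A=\forall\bar p\,(B_1\to\cdots\to B_m\to b)$, let $t_A$ be the one-node
tree with assumptions $B_1,\ldots,B_m$. We call $(t_A,b)$ the \emph{initial
position} of $A$. If $\bar p$ is empty, we regard it as an exit.

Let $A$ be an argument of an assumption at a node $i$ of $T$. If $A$ is a
scope and $t$ is an $A$-tree, then $T+_it$ is obtained by attaching $t$ below
$i$. If $A$ is not a scope, then $T+_it_A$ is obtained by adding
$B_1,\ldots,B_m$ to the node $i$. In both cases $(T+_it_A,b)$ is the
\emph{successor} for $A$, with $b$ read at the place of $t_A$.

\begin{df}\rm
A set $\cC$ of $Q$-positions is \emph{refuting} if the following holds for
each $(T,a)\in\cC$ which is not an exit. Every assumption in $T$ with target
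$a$ has an argument whose successor is $\leq$ some member of $\cC$. The
\emph{size} of $\cC$ is the total number of nodes in its positions.
\end{df}

A $\varphi$-position is a sequent, it is never an exit, and its successors are
the premises in proof search. Homomorphisms preserve proofs and their heights.
Therefore the unprovable $\varphi$-positions form a downward closed refuting
set. Conversely, no member of a refuting set of $\varphi$-positions is
provable, as one sees by considering a member with a proof of least height.

Put $D_h=(n+1)^{h+1}$, $s_{-1}=1$, and
$s_h=(ns_{h-1}+1)^{(h+1)D_h(D_h+3)}$.

\begin{lem}\label{l:small}
Let $Q$ be a scope of height at most $h$. Let $\cR$ be a downward closed
refuting set of $Q$-positions which contains the initial position. Then some
refuting subset of $\cR$ contains the initial position and has size at most
$s_h$.
\end{lem}
\paragraph{Proof.}
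We use induction on $h$. Write $s=s_{h-1}$, $D=D_h$ and $\kappa=ns+1$. We may
assume that the initial position is not an exit.

\smallskip\noindent\emph{Stable atoms.}
Call a local atom $a$ \emph{stable} in $T$ if $(T,a)\in\cR$ and every
homomorphism $e:T\to T'$ with $(T',e(a))\in\cR$ has a left inverse
homomorphism. We need two properties.
\begin{enumerate}
\item[(a)] Every position in $\cR$ other than an exit is $\leq$ some $(T,a)$
with $a$ stable in $T$.
\item[(b)] Let $e:T\to T'$ and $(T,b)\in\cR$. If $e(b)$ is stable in $T'$ and
$b$ is not stable in $T$, then $(T',e(a))\notin\cR$ for every $a$ stable in
$T$.
\end{enumerate}
The preorder $\leq$ has finitely many equivalence classes. Indeed, treat the
goal as an additional label. The class of a tree is determined by the label of
the root and the set of classes of its immediate subtrees, and the height is
bounded. For (a), take a maximal class in $\cR$ above the given position, and
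a member $(T,a)$ of it with the fewest nodes. If $(T',e(a))\in\cR$, maximality
gives $f:T'\to T$ with $fe(a)=a$. By minimality $fe$ is onto. So it permutes
the nodes, some power of it is the identity, and $e$ has a left inverse.

If (b) failed, $e$ would have a left inverse $f$. Since $(T,fe(b))\in\cR$ and
$e(b)$ is stable, $f$ would have a left inverse too. Then $e$ would be an
isomorphism, and $b$ would be stable.

\smallskip\noindent\emph{Using the induction hypothesis.}
Let $(T,a)\in\cR$ with $a$ local, and let $B$ be an assumption at a node $i$
with target $a$. Fix an argument $A$ of $B$ whose successor is in $\cR$. If
$A$ is not a scope, let $\cC_{i,B}$ consist of the initial position of $A$. If
it is a scope, the $A$-positions $(t,b)$ with $(T+_it,b)\in\cR$ form a
downward closed set containing the initial position. This set is refuting,
because an atom local to $t$ is a target only of assumptions in $t$. Let
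$\cC_{i,B}$ be its subset given by the induction hypothesis.

In both cases $\cC_{i,B}$ has size at most $s$, and $(T+_it,b)\in\cR$ for all
its members $(t,b)$. If $(t,b)$ is an exit, then $b$, read at $i$, is an atom
of $T$. If this atom is stable, fix a left inverse $r_{t,b}$ of the inclusion
$T\to T+_it$.

\smallskip\noindent\emph{Stages.}
A \emph{stage} is a triple $(T,a,V_0)$. Here $a$ is stable in $T$, and $V_0$
is a subtree of $T$ containing the root and the node of $a$. Subtrees keep all
assumptions at their nodes. We build a tree of stages. The first stage is
obtained by applying (a) to the initial position, with $V_0$ consisting of the
root.

Given a stage, take the least subtree $V\supseteq V_0$ and the least set of
atoms $F\ni a$ with the following property. Call $(i,B)$ \emph{active} if
$i\in V$ and $B$ is an assumption at $i$ with target in $F$. Whenever $(i,B)$
is active and $(t,b)\in\cC_{i,B}$ is an exit with $b$ stable in $T$, the atom
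$b$ is in $F$ and $r_{t,b}$ maps $V+_it$ into $V$.

Now consider an active $(i,B)$ and an exit $(t,b)\in\cC_{i,B}$ such that $b$
is local in $T$ but not stable. By (a), choose $e:T+_it\to T'$ with $e(b)$
stable. Make $(T',e(b),e(V+_it))$ a child of the stage.

Let $\cC$ consist of the initial position and, for each stage, the positions
\[
(V,a')\ \text{ for }a'\in F,\qquad
(V+_it,b)\ \text{ for active }(i,B)\text{ and }(t,b)\in\cC_{i,B}.
\]
They all belong to $\cR$. The refuting condition holds for $(V,a')$, since
$\cC_{i,B}$ contains an initial position. It holds for $(V+_it,b)$ with $b$
local to $t$, since $\cC_{i,B}$ is refuting. Every other member of $\cC$ is an
exit, or is $\leq$ a position $(V,a')$ of some stage and inherits the
condition from it. So $\cC$ is refuting.

\smallskip\noindent\emph{The length of a branch.}
A branch of stages gives a sequence of goals. In each stage, follow the
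generation of $F$ from $a$ to the atom which produced the next stage. The
target of an assumption at $i$ and the goal which follows it both lie on the
path from the root to $i$.

Consider an interval of the sequence in which all goals lie at depth at least
$d$. By the last observation, they all have the same ancestor at depth $d$, up
to the homomorphisms between consecutive stages. So if two of them lie at
depth $d$ and have the same name $p$, the later is the image of the earlier.
By (b) and downward closure, they are in the same stage.

Thus at most $n$ stages contain a goal of depth $d$ from the interval. Deleting
these stages leaves at most $n+1$ intervals with all goals at depth at least
$d+1$. If $L_d$ is the largest number of stages met by an interval with depths
at least $d$, then $L_{h+1}=0$ and $L_d\leq n+(n+1)L_{d+1}$. Hence $L_0<D$.

\smallskip\noindent\emph{The size.}
In the construction of $V$, a node $i$ brings in at most $ns$ nodes, all
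strictly below $i$. Therefore $|V|\leq\kappa^h|V_0|$. A child stage starts
with at most $|V|+s\leq\kappa|V|$ nodes. So $\kappa|V|\leq N$ in all stages,
where $N=\kappa^{(h+1)D}$. A stage has at most $N$ children, and contributes
at most $2N$ positions with at most $N$ nodes each. There are fewer than $N^D$
stages, so $\cC$ has size at most $N^{D+3}=s_h$.\qed

\begin{tw}\label{t:even}
Consider types of size $n$ with only even levels, of which at most $k$ are
nonzero. For $k=0$ inhabitation is in PSPACE. For $k\geq1$ emptiness can be
verified in nondeterministic time $2^{n^{O(k^2)}}$.
\end{tw}
\paragraph{Proof.}
Apply Lemma~\ref{l:transl}. After the quantifiers are moved, nested scopes
have different levels, so $\varphi_\tau$ has height at most $k$. For $k=0$ we
are left with a simple type. In general, apply Lemma~\ref{l:small} to the set
of unprovable positions. It shows that $\varphi_\tau$ is unprovable iff its
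initial position lies in a refuting set of size at most $s_k$. By the
recurrence, $\log s_k=n^{O(k^2)}$. Guess the set together with the required
homomorphisms, and check them.\qed

\section{Decidability for Two Intersections}

Let $\tau$ contain two occurrences of $\cap$. If their levels have the same
parity, then Lemma~\ref{l:odd} or Theorem~\ref{t:even} applies. So let
$\alpha=\alpha_0\cap\alpha_1$ occur at an even level and
$\beta=\beta_0\cap\beta_1$ at an odd level. Only $\alpha$ is ever split, and a
chain contains at most one nontrivial selection, made at $\beta$.

\subsection{Reduction to a Sequence of Positive Formulas}

\begin{lem}\label{l:tame}
If $\tau$ is inhabited, it has a run, not necessarily long, with the following
properties, where entries are compared as occurrences.
\begin{enumerate}
\item Split is applied only to goals with at most two distinct entries.
\item In each selection $d\rhd d'$, either $d'(\rho)$ is determined by
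$d(\rho)$, or $d$ is constant and $d'$ has two distinct entries.
\end{enumerate}
\end{lem}
\paragraph{Proof.}
The first property always holds, since there is only one intersection besides
$\alpha$. If $\beta$ is not inside $\alpha$, every column containing $\beta$
is constant, and the second property holds too.

Suppose that $\beta$ is inside $\alpha_1$, say. Then each Split doubles all
rows. After $t$ splits the rows form $\{0,1\}^t$, where $\rho_j$ indicates the
component taken at the $j$-th split. A column $c$ is either constant or
descends from some split $j$. In the second case its entries lie in $\alpha_1$
when $\rho_j=1$, and are all the same occurrence in $\alpha_0$ when
$\rho_j=0$. Replace such a column by $c^*(\rho)=c(\rho_je_j)$, where $e_j$ is
the $j$-th unit vector.

This replacement commutes with copying rows, and preserves arrows, splits and
selections. It also preserves the equalities of types required at the ends of
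chains. This is clear unless the equal columns $c,d$ descend from different
splits $j,i$. In that case $c(e_j)=d(e_j)=d(0)=c(0)$, and symmetrically, so
$c^*$ and $d^*$ are the same constant column of types. We obtain a run in
which $d'(\rho)$ is always determined by $d(\rho)$.\qed

\medskip
Let $\Sigma$ be the set of types occurring in $\tau$. A \emph{frame} is a
surjection $f:\Omega\to\{1,2,3\}$. Let $\At(f)=\{s\circ f: s\in\Sigma^3\}$.
Each column of types $c$ will serve as a propositional atom $[c]$. We use two
ways of creating a frame.
\begin{itemize}
\item The frame $f_*$ makes three copies of every row and numbers them
$1,2,3$.
\item For $\emptyset\neq X\subsetneq\Omega$, the frame $f_X$ makes two copies
of every row in $X$, numbers them $1,2$, and gives the number $3$ to the other
rows.
\end{itemize}

Let $\Theta_0(f)=\emptyset$. The set $\Theta_{m+1}(f)$ consists of the
following negative formulas.
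\begin{enumerate}
\item[(i)] $[c\to d]\to[c]\to[d]$ and $([c]\to[d])\to[c\to d]$, whenever $c$,
$d$ and $c\to d$ are in $\At(f)$.
\item[(ii)] $[c]\to[d]$, for $c\rhd d$ in $\At(f)$.
\item[(iii)] $\bigl(\forall\bar p\,(\Theta_m(f')\to[d])\bigr)\to[c]$, where
$\bar p$ lists $\At(f')\setminus\At(f)$, in these cases:
\begin{enumerate}
\item[(a)] $f'=f_*$ and $c=d\in\At(f)$;
\item[(b)] $f'=f_*$, $c$ is constantly $\alpha$, and
$d=(\alpha_0,\alpha_1,\alpha_1)\circ f'$;
\item[(c)] $f'=f_X$ for a union $X$ of one or two fibres of $f$, and
$c=(\alpha,\alpha,\sigma)\circ f'$, $d=(\alpha_0,\alpha_1,\sigma)\circ f'$ for
some $\sigma\in\Sigma$.
\end{enumerate}
\end{enumerate}
The free atoms of $\Theta_m(f)$ lie in $\At(f)$. Up to the names of atoms this
set does not depend on $f$, so we also write $\Theta_m$.

\begin{lem}\label{l:theta}
The type $\tau$ is inhabited iff $\Theta_m\vdash[\tau]$ for some $m$, where
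$\tau$ is regarded as a constant column.
\end{lem}
\paragraph{Proof.}
We compare the task with variable columns $c_1,\ldots,c_l$ and goal $c$ with
sequents
\[
\Theta_{m_1}(f_1),\ldots,\Theta_{m_j}(f_j),[c_1],\ldots,[c_l]\vdash[c],
\]
where the $f_i$ are frames on its rows. Raising the indices $m_i$ preserves
provability, since the same steps remain available.

$(\Leftarrow)$ By induction on the proof, provability of the sequent implies
solvability of the task. Using $[c_i]$ corresponds to the axiom, (i) to
application and abstraction, and (ii) to elimination of $\cap$. For (iii),
copy the rows as prescribed by $f'$. The columns in $\bar p$ distinguish
copies of a row, so they can serve as the fresh atoms. A solution for $d$ is a
solution for $c$, by introduction of $\cap$ in cases (b) and (c).

$(\Rightarrow)$ Suppose that the task has a run as in Lemma~\ref{l:tame}, and
that each of $c_1,\ldots,c_l,c$, as a column of occurrences, factors through
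some $f_i$. We show by induction on the height of the run that the sequent is
provable for large indices. Copying rows changes neither the height nor the
two properties, so we may begin with three copies of the initial row.

An Abs step is simulated by (i). A Split step is simulated by (iii)(b) if the
goal is constant, and by (iii)(c) if it has two distinct entries.

An App step is simulated by (i) and (ii), provided that every column in its
chain factors through a frame. Constant columns factor through all frames. So
the only difficulty is a selection from a constant column which produces one
entry on a set $X$ and another outside $X$. If $X$ is a union of fibres of
some $f_i$, we continue the chain in that frame. Otherwise, first apply
(iii)(a) to the goal. This adds a copy of $\Theta_m$ whose nonconstant atoms
are fresh. No nonconstant member of $\At(f_X)$ belongs to any $\At(f_i)$, so
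we may name the fresh atoms in such a way that this copy is $\Theta_m(f_X)$.
The chain now continues in $f_X$.\qed

\subsection{The Termination}

It remains to find out which $m$ is large enough. We use a form of Maehara's
interpolation argument.

\begin{fact}\label{f:int}
If $\Gamma,\Delta\vdash A$, there is a finite set $I$ of quantifier-free
formulas such that $\Gamma$ proves every member of $I$, and
$I,\Delta\vdash A$. Each atom of $I$ is free both in $\Gamma$ and in
$\Delta,A$.
\end{fact}
\paragraph{Proof.}
Use induction on the proof. The rules for $\to$ and $\forall$ keep $I$, with
the new assumption placed in $\Delta$. If a member of $\Delta$ is used, take
the union of the sets obtained for its arguments. If
$A_1\to\cdots\to A_l\to a\in\Gamma$ is used, apply the hypothesis with
$\Gamma$ and $\Delta$ exchanged. It gives sets $I_j$, provable from $\Delta$,
with $I_j,\Gamma\vdash A_j$. Take $I=\{(\bigcup_jI_j)\to a\}$.\qed

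\begin{tw}\label{t:two}
Inhabitation is decidable for types with two occurrences of $\cap$.
\end{tw}
\paragraph{Proof.}
By Diego's theorem~\cite{Die}, there are only finitely many implicational
formulas over a finite set of atoms, up to intuitionistic equivalence. We can
compute representatives over $\At(f)$ by closing under $\to$ until no new
class appears. Let $W_m$ be the set of representatives provable from
$\Theta_m$. These sets increase with $m$. They are computable, since
provability of positive formulas is decidable by Lemma~\ref{l:small}. So we
can find $m$ with $W_m=W_{m+1}$.

Let $P(m)$ say that $\Gamma,\Theta_{m+1}\vdash A$ implies
$\Gamma,\Theta_m\vdash A$, for all $\Gamma$ and $A$. By Fact~\ref{f:int} and
cut, $P(m)$ holds for the $m$ just found.

Moreover $P(m)$ implies $P(m+1)$, by induction on a proof from
$\Gamma,\Theta_{m+2}$. The only case to consider is the use of a formula (iii)
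from $\Theta_{m+2}$. Its premise contains an additional copy of
$\Theta_{m+1}$. In this premise, replace $\Theta_{m+2}$ by $\Theta_{m+1}$
using the induction hypothesis. Then replace the additional copy by a copy of
$\Theta_m$ using $P(m)$. The corresponding formula (iii) of $\Theta_{m+1}$
finishes the step.

Hence indices above $m$ prove nothing new. By Lemma~\ref{l:theta}, $\tau$ is
inhabited iff $\Theta_m\vdash[\tau]$.\qed

\section{The Lower Bounds}

\subsection{EXPSPACE-hardness}

\begin{lem}\label{l:expspace}
For every $j\geq0$ the problem $\Inh(\{0,2j+1\})$ is EXPSPACE-hard.
\end{lem}
\paragraph{Proof.}
We reduce from rank two inhabitation, which is EXPSPACE-hard~\cite{U09}. Given
a type of size $n$, apply Split and Abs as long as possible. The resulting
task has at most $n$ rows, and all arguments in its chains are simple types.

Take a fresh atom $o$. For each variable and each $k$ for which App is
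possible, add a new variable. Its entry in row $\rho$ is the intersection of
the types $c_1(\rho)\to\cdots\to c_k(\rho)\to o$ over all such chains. There
are at most $n$ of these types. Replace the goal by $o$. Selections in
different rows are independent, so the first App step leads to the same goals
as before. After it the new variables are useless. Thus solvability is
unchanged.

For each row form $\tau_\rho=\sigma_1\to\cdots\to\sigma_l\to o$, where the
$\sigma_i$ are the entries of the variables in a fixed order. This type has no
level other than $1$. By Fact~\ref{f:lift}, $\bigcap_\rho\up^j\tau_\rho$ is
inhabited iff the given type is.\qed

\subsection{Hardness at Even Levels}

\begin{lem}\label{l:back}
From a positive formula $\varphi$ one can compute in polynomial time a type
$\varphi^\circ$ which is inhabited iff $\varphi$ is provable. It has one
occurrence of $\cap$ for each maximal block of quantifiers, at the same level.
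\end{lem}
\paragraph{Proof.}
Name the bound atoms apart, and give each of them a fresh partner $p'$. Let
$|A|$ be $A$ with its quantifiers erased. The translation fixes atoms,
commutes with $\to$, and for a maximal block is given by
\[
(\forall\bar p\,A)^\circ=A^\circ\cap|A|[\bar p:=\bar p'].
\]
The size is at most quadratic. Apply the construction of Lemma~\ref{l:transl}
to $\varphi^\circ$. The skeleton is the tree of $|\varphi|$. Suppose that a
leaf $v$ of $\varphi$ holds an atom $p$ bound at $u$. Then $t_v$ has the value
$p'$ inside the second component of the intersection at $u$, and the value $p$
elsewhere. So $h(v)=u$, and the induced function corresponds exactly to $p$.
For a free atom, $t_v$ is constant. We therefore recover the universal closure
of $\varphi$, up to renaming and vacuous quantifiers.\qed

\begin{lem}\label{l:alleven}
If $S$ is the set of all even numbers, then $\Inh(S)$ is co-2-NEXPTIME-hard.
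\end{lem}
\paragraph{Proof.}
Intuitionistic provability is co-2-NEXPTIME-hard for first-order formulas
built with $\to$ and positively occurring $\forall$~\cite{SUW}. In such a
formula, name the bound variables apart. Replace each atomic formula by a
propositional atom, using equal atoms exactly for equal formulas. Bind this
atom where the innermost of its variables was bound, or leave it free if there
is no such place. In proof search, an eigenvariable determines its quantifier
and the eigenvariables of all enclosing quantifiers. Hence two instances of
atomic formulas coincide iff the corresponding propositional atoms do, and
provability is unchanged. Now use Lemma~\ref{l:back}.\qed

\begin{tw}\label{t:one}
For every $j\geq1$, inhabitation is co-NEXPTIME-hard for types whose only
occurrence of $\cap$ is at level $2j$.
\end{tw}
\paragraph{Proof.}
Succinct 3-colourability is NEXPTIME-complete~\cite{PY}. An instance is a
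Boolean circuit $C$ with $2m$ inputs. The question is whether there is
$\chi:\{0,1\}^m\to\{0,1,2\}$ such that $\chi(u)\neq\chi(v)$ whenever
$C(uv)=1$.

Below, $1\leq i\leq m$, $1\leq l\leq2m$, $b,s\in\{0,1\}$ and $c\in\{0,1,2\}$.
Let $\Delta$ consist of
\begin{gather*}
(x_{i,b}\to p_i)\to p_{i-1},\qquad
(k_0\to q_0)\to(k_1\to q_0)\to(k_2\to q_0)\to p_m,\\
k_c\to K_c\to y_0,\qquad x_{i,b}\to X_{sm+i,b}\to y_{sm+i},\\
y_0\to y_{sm+1}\to\cdots\to y_{sm+m}\to e_s.
\end{gather*}
Let $\bar z$ list all atoms written with the letters $p,x,k,y$. Let $\Gamma$
consist of
\begin{gather*}
(\forall\bar z\,(\Delta\to p_0))\to q_0,\qquad
(X_{l,b}\to q_l)\to q_{l-1},\\
(K_c\to q_{2m+1})\to q_{2m},\qquad e_0\to e_1\to o\to q_{2m+1},
\end{gather*}
together with Horn clauses for the truth tables of the gates of $C$. These
clauses use two new atoms for each gate, and derive $o$ from
$X_{1,w_1},\ldots,X_{2m,w_{2m}}$ exactly when $C(w)=1$. We show that
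$\Gamma\to q_0$ is provable iff there is no proper colouring. Its only block
of quantifiers is at level $2$, so Lemma~\ref{l:back} and Fact~\ref{f:lift}
then give the theorem.

Suppose that there is no proper colouring. For each vertex $u$ in turn, open a
copy of $\Delta$, add the assumptions $x_{i,u_i}$, and branch over the three
colours, returning to the goal $q_0$. Each branch of the proof then records a
colouring. Choose $u,v$ of the same colour $c$ with $C(uv)=1$. Add the atoms
$X_{l,b}$ which spell $uv$, and add $K_c$. The copies for $u$ and $v$ prove
$e_0$ and $e_1$, and the circuit proves $o$.

Conversely, suppose that we have both a proper colouring $\chi$ and a proof.
Follow a branch from the root. A goal $p_i$ can be handled only by the most
recent copy of $\Delta$. At the goal $p_m$ this copy has recorded exactly one
vertex $u$, and we choose the premise which adds $k_{\chi(u)}$. All other
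steps before the goal $q_{2m+1}$ have one premise. The branch is finite, so it
reaches $q_{2m+1}$, having recorded exactly one word $uv$ and one $K_c$. No
assumptions are added afterwards. The proofs of $e_0$, $e_1$ and $o$ give
$\chi(u)=\chi(v)=c$ and $C(uv)=1$, a contradiction.\qed

\subsection{Sets of Rows as Data}

We introduce the notation for the last reduction by two examples. For a
predicate symbol $\pr P$ of arity $l$, take atoms $\pr P_b$ for
$b\in\{0,1\}^l$. For sets of rows $X_1,\ldots,X_l$, let
$\pr P(X_1,\ldots,X_l)$ be the column whose entry in row $\rho$ is $\pr P_b$,
where $b_i=1$ iff $\rho\in X_i$. Two such columns are equal only if they have
the same symbol and the same arguments.

The columns which can be selected from
$(\pr P_0\to\pr Q_0)\cap(\pr P_1\to\pr Q_1)$ are exactly the columns
$\pr P(X)\to\pr Q(X)$. So a variable of this type acts as a universal
assumption about sets of rows. On the other hand, consider a variable of type
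\[
\sigma_+=\bigl((\pr E_0\to\pr H_0)\cap(\pr E_1\to\pr H_1)\bigr)\to g.
\]
Using it at the goal $g$ doubles all rows. If $L$ is the set of second copies,
we obtain the assumption $\pr E(L)$ and the goal $\pr H(L)$.

\subsection{Undecidability}

\begin{tw}\label{t:three}
For all $i,j\geq0$, inhabitation is undecidable for types with three
occurrences of $\cap$, two at level $2i+1$ and one at level $2j+2$.
\end{tw}
\paragraph{Proof.}
We reduce from the domino problem, which is undecidable~\cite{Ber}. An
instance consists of tiles $1,\ldots,l$ and two relations $R_h,R_v$ on tiles.
A tiling is a function $\theta$ from $\mathbb N^2$ to tiles whose values on
horizontal and vertical neighbours are related by $R_h$ and $R_v$,
respectively. By compactness, a tiling exists iff every finite square can be
tiled.

For disjoint sets of rows $X,Y$, put $W=X\cup Y$ and $Z=\overline W$, where
the bar denotes complement. Let $\Delta(X,Y)$ be the following list of
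columns, in which $s,t$ range over tiles.
\begin{align}
&\pr E(X)\to\pr H(Y)\to(\pr M(Z)\to\pr H(Z))\to\pr H(X)\label{c1}\\
&\pr M(X)\to\pr N(Y)\to\pr H(X)\label{c2}\\
&(\pr N(X)\to\pr N(\overline X)\to g)\to\pr H(X)\label{c3}\\
&\pr N(W)\to(\pr S(W,X)\to\pr N(X)\to g)\to\pr H(X)\label{c4}\\
&\pr N(X)\to\pr N(Y)\to(\pr T^1(X,Y)\to g)\to\cdots\to(\pr T^l(X,Y)\to g)
 \to g\label{c5}\\
&\pr T^s(X,Y)\to(\pr K(Y)\to\pr U^s(X))\to g\label{c6}\\
&\pr S(W,X)\to\hat{\pr U}^s(X)\to\pr U^s(W)\label{c7}\\
&\pr T^t(X,Y)\to\pr K(Y)\to\hat{\pr U}^s(X)
 \qquad\text{for }(s,t)\notin R_h\label{c8}\\
&\pr T^s(X,Y)\to(\pr K(X)\to\pr V^s(Y))\to g\label{c9}\\
&\pr S(W,X)\to\hat{\pr V}^s(X)\to\pr V^s(W)\label{c10}\\
&\pr T^t(X,Y)\to\pr K(X)\to\hat{\pr V}^s(Y)
 \qquad\text{for }(s,t)\notin R_v\label{c11}
\end{align}
The predicate $\pr N$ marks sets which represent numbers, and $\pr S$ is the
successor relation. Columns (\ref{c1})--(\ref{c4}) create numbers, column
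(\ref{c5}) branches over the tile at a given point, and the others detect a
mismatch.

The entry of $(\Delta(X,Y)\to\pr H(X))\to\pr H(X)$ in a row depends only on
whether the row lies in $X$, $Y$ or $Z$. Let $\beta_1,\beta_2,\beta_3$ be
these three simple types, and put $\sigma_-=\beta_1\cap\beta_2\cap\beta_3$.
Consider the task $\mathcal Z$ with one row, two variables of types $\sigma_-$
and $\sigma_+$, and the goal $g$. By Lemma~\ref{l:correct} below, it is
solvable iff there is no tiling. By Fact~\ref{f:lift}, it is solvable iff the
type
\[
\up^i\bigl(\sigma_-\to\up^{j-i}(\sigma_+\to g)\bigr)\ \text{ for }i\leq j,
\qquad
\up^j\bigl(\sigma_+\to\up^{i-j}(\sigma_-\to g)\bigr)\ \text{ for }i>j
\]
is inhabited. This type has the required form.\qed

\subsection{Correctness of the Reduction}

The types $\beta_1,\beta_2,\beta_3$ have the same shape. So a long run for
$\mathcal Z$ is an ordinary proof search in which the columns
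$\pr P(X_1,\ldots,X_l)$ play the role of atoms. The variable of type
$\sigma_-$ can be used only at a goal $\pr H(X)$. It adds $\Delta(X,Y)$ for an
arbitrary $Y$ disjoint from $X$, and leaves the goal unchanged. We call this
\emph{loading} $(X,Y)$. A goal with one of the symbols
$\pr E,\pr M,\pr N,\pr S,\pr T^s,\pr K$ is solvable only if it is itself an
assumption. We say that $X$ is \emph{registered} if $\pr N(X)$ is an
assumption.

\begin{lem}\label{l:correct}
The task $\mathcal Z$ is solvable iff there is no tiling.
\end{lem}
\paragraph{Proof.}
$(\Leftarrow)$ Suppose that the square of side $m$ cannot be tiled. Use
$\sigma_+$, load $(L,\emptyset)$ and use (\ref{c3}). This registers two
complementary sets $X_0,Y_0$, and the goal is $g$ again.

We can give a successor to any registered set $A$. Use $\sigma_+$, obtaining
another set $L$, and put $A'=A\setminus L$. Load $(L,A')$ and use (\ref{c1}).
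Its third premise leads to the goal $\pr H(Z)$ with $Z=\overline{L\cup A}$,
which we solve by loading $(Z,A)$ and using (\ref{c2}). At the remaining goal
$\pr H(A')$ we may load any pairs $(A',Y)$ with $Y$ disjoint from $A'$. Among
them we load $(A',A\cap L)$, and then use (\ref{c4}). This adds
$\pr S(A,A')$ and $\pr N(A')$ and returns to $g$.

In this way construct successors $Y_0\supseteq Y_1\supseteq\cdots\supseteq
Y_m$, and then $X_0\supseteq X_1\supseteq\cdots\supseteq X_m$. While
constructing $X_a$, load $(X_a,Y_b)$ for all $b$. Now use (\ref{c5}) for all
pairs $(X_a,Y_b)$ with $1\leq a,b\leq m$. Every branch records an assignment
of tiles to the square, and this assignment has a mismatch. Close the branch
by (\ref{c6})--(\ref{c8}) if the mismatch is horizontal, and by
(\ref{c9})--(\ref{c11}) if it is vertical.

\smallskip
$(\Rightarrow)$ Suppose that $\theta$ is a tiling. In a task reached from
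$\mathcal Z$, let $L$ be the set created by the latest use of $\sigma_+$. Call
a set \emph{new} if it separates the two copies of some row made at that
moment. New sets are nonempty and have new complements. Every nonempty subset
of $L$ or of $\overline L$ is new. Call the task \emph{good} if its goal is
$g$ or some $\pr H(X)$, and the following conditions hold.
\begin{itemize}
\item There is no assumption $\pr K(A)$, and all registered sets are nonempty.
\item The registered sets can be given numbers $\nu(A)\in\mathbb N$ as
follows. Assumptions $\pr S(A,B)$ and $\pr T^s(A,B)$ involve only registered
sets, and satisfy $\nu(B)=\nu(A)+1$ and $s=\theta(\nu(A),\nu(B))$,
respectively.
\item If the goal is $\pr H(X)$, then $X$ is new and no registered set is new.
Moreover, in this case every assumption $\pr E(A)$ with $A$ new has $A=L$, and
every assumption $\pr M(A)$ with $A$ new has $A=\overline L$.
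\end{itemize}
The task $\mathcal Z$ is good. We show that every App step from a good task
has a premise which is unsolvable, or which leads by Split and Abs to a good
task. Since runs are finite, no good task is then solvable. We may suppose
that all premises with the symbols $\pr E,\pr M,\pr N,\pr T^s$ are
assumptions, for otherwise one of them is unsolvable.

Loading and the use of $\sigma_+$ lead to good tasks. The other cases are
these.
\begin{itemize}
\item In (\ref{c1}) we have $X=L$. If $Y\neq\emptyset$, then $Y$ is new and we
take the premise $\pr H(Y)$. Otherwise $Z=\overline L$, and we take the third
premise.
\item In (\ref{c2}) we would have $X=\overline L$, so $Y$ would be a
registered subset of $L$. It would be nonempty and hence new, which is
impossible.
\item In (\ref{c3}) the sets $X$ and $\overline X$ are new, so they are
nonempty and not yet registered. Give both the number $0$.
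\item In (\ref{c4}) the set $X$ is likewise nonempty and not yet registered.
Put $\nu(X)=\nu(W)+1$.
\item In (\ref{c5}) take the premise for the tile $\theta(\nu(X),\nu(Y))$.
\item In (\ref{c6}) the second premise leads to the goal $\pr U^s(X)$, with
$\pr K(Y)$ as the only assumption with the symbol $\pr K$. A solution must use
(\ref{c7}) and then (\ref{c8}). It needs assumptions $\pr S(X,X')$ and
$\pr T^t(X',Y)$ with $(s,t)\notin R_h$. But $s$ and $t$ are then horizontal
neighbours in $\theta$. So this premise is unsolvable. The case of (\ref{c9})
is symmetric.\qed
\end{itemize}

\paragraph{Proof of Theorem~\ref{t:levels}.}
The upper bounds are Lemma~\ref{l:odd} and Theorem~\ref{t:even}. In the
latter, $k$ is constant when $S$ is finite, and $k\leq n$ gives a doubly
exponential bound in general. PSPACE-hardness holds already for simple
types~\cite{Sta}. The lower bounds in parts 2--5 are, in order,
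Lemma~\ref{l:expspace}, Theorem~\ref{t:one}, Lemma~\ref{l:alleven} and
Theorem~\ref{t:three}.\qed

\paragraph{Proof of Theorem~\ref{t:number}.}
A type with at most one intersection falls under Lemma~\ref{l:odd} with only
odd levels, or under Theorem~\ref{t:even} with $k\leq1$. The matching lower
bound is Theorem~\ref{t:one}. The other two claims follow from
Theorems~\ref{t:two} and~\ref{t:three}.\qed

\end{document}
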